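\documentclass[aps,pra,10pt,twocolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,mathtools,physics,dsfont}
\usepackage[hidelinks]{hyperref}
\newtheorem{lemma}{Lemma}
\newcommand{\id}{\mathds{1}}
\newcommand{\Nsif}{N_{\rm sif}}
\newcommand{\fsif}{f_{\rm sif}}
\newcommand{\ex}{e_{\rm x}}
\newcommand{\eph}{e_{\rm ph}}
\newcommand{\lEC}{\lambda_{\rm EC}}

\begin{document}

\title{Optimal phase-error analysis for quantum key distribution with leaky receivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The receiver of a quantum key distribution (QKD) system may reveal its basis before a signal arrives, and its outcome afterwards. The best existing analysis describes these side channels by fidelities, and certifies no key once the detection probability falls below twice the infidelity $\varepsilon$ of the basis leakage. Here we determine the exact asymptotic cost of privacy amplification for single-photon BB84 with finite-dimensional leakage that is arbitrary for the basis and symmetric for the outcome. We prove a finite-key bound against coherent attacks and give an attack that matches it asymptotically. It follows that, at small error rates, basis leakage can be tolerated at every loss if and only if it does not allow both bases to be identified unambiguously. For leakage that carries trusted thermal noise, the tolerable loss in decibels is of order $1/\varepsilon$ instead of $\log(1/\varepsilon)$, and this order is optimal. We also find the optimal rate when only fidelities are known.
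\end{abstract}

\maketitle

\paragraph*{Introduction.}
The security of quantum key distribution (QKD)~\cite{bb84,xu} depends on what the users' devices reveal to an eavesdropper (Eve). A receiver can reveal a good deal: its detectors emit backflash light~\cite{kurtsiefer}, its modulator can be probed from the channel~\cite{jain}, and QKD electronics radiate~\cite{baliuka,fujiwara}. Such leakage is called \emph{loss tolerant} if its cost per detected signal stays bounded as the channel loss grows.

Early treatments of leakage charge a penalty for each transmitted signal~\cite{maroy,arqand}. Navarrete \emph{et al.}~\cite{navarrete} recently gave a loss-tolerant finite-key proof for leakage of Bob's outcome, assuming only a fidelity bound. Mizusawa \emph{et al.}~\cite{mizusawa} extended that analysis to decoy states and a Mach--Zehnder receiver, under the assumption that the basis stays hidden until the signal is inside. To our knowledge, Ref.~\cite{navarrete} remains the only treatment of this receiver model that includes \emph{a priori} leakage of the basis. That part of its analysis is not loss tolerant. If the two leakage states have fidelity $1-\varepsilon$, it gives no key at detection probabilities $\eta\le2\varepsilon$. It was not known whether either bound is tight, or for which receivers this limit is real.

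In this work we answer both questions. We show that the secret entropy of the sifted key equals the value of a convex program over three-outcome measurements on the leaked system, and we prove a finite-key bound that converges to this value. When only fidelities are known, the program has a closed-form solution that improves the bound of Ref.~\cite{navarrete} and cannot be improved further. For mixed leakage states the gain is much larger. We characterize exactly when a priori leakage is loss tolerant, and we show that thermal noise lowers the smallest usable $\eta$ from $\Theta(\varepsilon)$ to $\exp[-\Theta(1/\varepsilon)]$.

The main change from Ref.~\cite{navarrete} is that the purifications of the leakage states are withheld from Eve and used to predict phase errors. Such shield systems were introduced in Refs.~\cite{horodecki,renessmith}, and phase-error correction with quantum side information is known to give tight rates~\cite{renes,matsuura}. Our way of weighting the rounds follows quantum probability estimation~\cite{zhang} and weighted R\'enyi entropy accumulation~\cite{meat}. Thermal noise was proposed by Vinay and Kok~\cite{vinay} as a defense of the transmitter against Trojan-horse attacks.

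\paragraph*{Protocol and assumptions.}
We adopt the setting of Ref.~\cite{navarrete}, namely $N$ rounds of BB84 with an ideal single-photon source. Equivalently, Alice keeps a qubit $A$ of $(\ket{00}+\ket{11})/\sqrt2$ in each round and measures it. Bob's input $B$ is a qubit plus a no-detection state. He first checks for a detection and then measures the qubit in his basis $\beta\in\{Z,X\}$. Appendix~\ref{app:general} treats receivers without a qubit description.

The bases are chosen independently. They are both $Z$ with probability $p_Z>0$ and both $X$ with probability $p_X>0$. At the end, the users announce a record $c$ consisting of the bases, the detection flags, and the bits of the detected $XX$ (test) rounds. Let $N_0$ and $N_1$ count the test rounds without and with an error, and let $\Nsif$ count the detected $ZZ$ (key) rounds.

Alice then sends $\lEC$ bits for error correction and verification. If verification succeeds, her sifted string is hashed to an $\ell$-bit key $K$ with a pairwise independent hash function. Both $\lEC$ and $\ell$ may depend on $c$. The key is $\epsilon$-secret if
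\begin{equation}\label{eq:secrecy}
\sum_c\tfrac12\norm{\rho^{c,\rm ok}_{KE}-2^{-\ell}\id_K\otimes\rho^{c,\rm ok}_E}_1\le\epsilon,
\end{equation}
where $\rho^{c,\rm ok}$ is the subnormalized state for record $c$ and successful verification. We write $\log$ for the binary logarithm, $h$ for the binary entropy, and $F(\sigma,\tau)=\norm{\sqrt\sigma\sqrt\tau}_1^2$.

\paragraph*{Leakage model.}
At the start of a round, Bob's receiver emits a system $L'$ in a state $\sigma_\beta$. Eve applies any operation to $L'$ and her memory, which may hold all of Alice's signals, and outputs $B$. After the measurement, the receiver emits a system $L$ whose state depends on the basis and the outcome. As in Ref.~\cite{navarrete}, each emission is freshly prepared, in a product with all other systems given these classical values.

The states $\sigma_Z$ and $\sigma_X$ are arbitrary. For a $Z$-basis outcome $b\in\{0,1\}$, we take the state of $L$ to be symmetric, in the sense that
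\begin{equation}
\omega_b=U^b\omega\,U^b,\qquad U=U^\dagger=U^{-1}.
\end{equation}
The emissions after any other outcome are unrestricted. Unless stated otherwise, $\sigma_\beta$ and $\omega$ are finite dimensional.

We give Eve Bob's basis and detection flag at the end of each round. Security then extends to any receiver whose emissions are images of $\sigma_\beta$ and $\omega_b$ under channels, because Eve can apply the channels herself. These may be unknown, and may depend on the round and on all earlier bases and flags.

In particular, we cover the model of Ref.~\cite{navarrete}, in which one knows only that
\begin{equation}\label{eq:fid}
F(\sigma_Z,\sigma_X)\ge\delta=1-\varepsilon,\qquad F(\omega_0,\omega_1)\ge\gamma^2 .
\end{equation}
By Uhlmann's theorem, any such pairs are images of pure pairs with overlaps $\sqrt\delta$ and $\gamma$, and a pure pair is always symmetric.

\paragraph*{Effective phase-error state.}
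Let $\ket{\sigma_Z}_{L'R}$ and $\ket{\omega}_{LS}$ be purifications. Eve's view is unchanged if the receiver prepares these states and keeps $R$ and $S$. Following Ref.~\cite{navarrete}, we generate the outcome leakage before Bob's $Z$ measurement, with an isometry controlled by his qubit. In terms of the projectors $\Pi_q=[\id+(-1)^qU]/2$, this isometry is
\begin{equation}\label{eq:iso}
\sum_{b}\dyad{b_Z}\otimes U^b\ket{\omega}=\sum_{q=0}^1Z^q\otimes\Pi_q\ket{\omega}.
\end{equation}
Tracing out $L$ removes the cross terms in $q$. What remains is a phase flip $Z^q$ on $B$, accompanied by the subnormalized state $\kappa_q=\Tr_L[\Pi_q\dyad{\omega}]$ on $S$. In the virtual protocol, both users measure the key rounds in the $X$ basis, and the phase error $x$ is the parity of their outcomes.

Now fix any joint state of Eve's memory and Alice's unmeasured qubits at the start of a round. Consider the probability that Eve's output is detected and has $X$-parity $j$ with $A$. This is a positive linear function of the state $\sigma$ of $L'$, so it equals $\Tr[M_j\sigma]$ for some operators satisfying
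\begin{equation}\label{eq:povm}
M_0\ge0,\qquad M_1\ge0,\qquad M_0+M_1\le\id .
\end{equation}
The pair $M=(M_0,M_1)$ does not depend on the current bases. If both bases are $X$, it gives a detection with parity $j$ with probability $\Tr[M_j\sigma_X]$. If both are $Z$, then $x=j\oplus q$, and the subnormalized state of $RS$ for a detection with phase error $x$ is
\begin{equation}\label{eq:state}
\rho_x(M)=\sum_{j=0}^1\Tr_{L'}\!\big[M_j\dyad{\sigma_Z}\big]\otimes\kappa_{x\oplus j}.
\end{equation}
Thus, Eve's action in a round enters the analysis only through a three-outcome measurement on $L'$.

\paragraph*{Finite-key bound.}
Before the protocol, choose $s\in(0,1/2]$, real numbers $\fsif,f_0,f_1$, and positive definite operators $\pi_0,\pi_1$ on $RS$. The operators serve as a guess for $\rho_0,\rho_1$; a poor guess shortens the key but does not affect its security. With $\pi=\pi_0+\pi_1$, define
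\begin{equation}\label{eq:W}
W_x=\pi^{s/2}\pi_x^{-s}\pi^{s/2}
\end{equation}
and
\begin{equation}\label{eq:nu}
\begin{split}
\nu=\max_M\Big\{&p_Z\sum_x\Tr\!\big[\rho_x(M)\big(2^{s(\fsif-1)}W_x-\id\big)\big]\\
&+p_X\sum_j\big(2^{sf_j}-1\big)\Tr[M_j\sigma_X]\Big\}.
\end{split}
\end{equation}
This is a semidefinite program over the set~\eqref{eq:povm}. Our first result is that \emph{the key is $\epsilon$-secret against all attacks if, for each record, either $\ell=0$ or}
\begin{equation}\label{eq:finite}
\begin{split}
\ell\le{}&\fsif\Nsif+f_0N_0+f_1N_1\\
&-\frac{N\nu}{s\ln2}-\frac1s\log\frac1\epsilon-\lEC .
\end{split}
\end{equation}
The proof, given in Appendix~\ref{app:finite}, bounds the secrecy error by the expectation of a tensor product of the operators $W_x$. This product can be evaluated one round at a time, however Eve adapts to the leakage.

\paragraph*{Exact asymptotic rate.}
Let $\eta_Z,\eta_X>0$ be the detection probabilities in the two bases, and let $\ex$ be the test error rate. Define
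\begin{equation}\label{eq:rate}
\begin{split}
r=\min_M\;&\eta_Z\big[1-H(x|RS)_{\rho(M)/\eta_Z}\big]\\
\text{s.t. }\;&\Tr[(M_0+M_1)\sigma_\beta]=\eta_\beta\quad(\beta=Z,X),\\
&\Tr[M_1\sigma_X]=\eta_X\ex,
\end{split}
\end{equation}
where $H$ is the conditional von Neumann entropy. The program is convex because $H$ is concave.

Our second result, proved in Appendix~\ref{app:exact}, is that $r$ is exact. \emph{Equation~\eqref{eq:finite} allows $(\ell+\lEC)/N$ to approach $p_Zr$ as $N\to\infty$. Conversely, some attack produces the same statistics, with any prescribed $Z$-basis error rate, and leaves Alice's sifted string with entropy exactly $Np_Zr$ given Eve's systems.} The privacy-amplification term therefore cannot be improved. From now on we take $\eta_Z=\eta_X=\eta$ and $\ex\le1/2$.

If only Eq.~\eqref{eq:fid} is known, the worst case is that of pure states, for which (see Appendix~\ref{app:closed})
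\begin{equation}\label{eq:pure}
\begin{gathered}
r=\eta\Big[1-h\Big(\frac{1-\gamma}2+\gamma\sin^2\theta\Big)\Big],\\
\theta=\min\big\{\tfrac\pi4,\ \arcsin\sqrt{\ex}+\arccos(1-D)\big\},
\end{gathered}
\end{equation}
with $D=\min\{1,(1-\sqrt\delta)/\eta\}$. The angle has the form of the quantum-coin bound for flawed sources~\cite{gllp,lopreskill}, which thus turns out to be exact for leaky receivers.

For $\delta=1$, Eq.~\eqref{eq:pure} shows that the post-measurement bound of Ref.~\cite{navarrete} is asymptotically optimal under its assumptions. For $\delta<1$ it improves on the a priori bound. At $\ex=0$, for instance, the cutoff moves from $\eta=2\varepsilon$ to $(2+\sqrt2)(1-\sqrt\delta)\approx1.71\varepsilon$. Any further gain in $r$ requires more knowledge of the leakage than its fidelity.

\paragraph*{Loss tolerance of a priori leakage.}
Let $\phi(y)=1-H(j\oplus q|S)$, where $j$ is an independent bit equal to $1$ with probability $y$. Without basis leakage, $r=\eta\,\phi(\ex)$. Assume that $\phi(0)>0$, i.e., that the outcome leakage alone does not destroy the key. In Appendix~\ref{app:closed} we show that
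\begin{align}
\sigma_Z\le\Lambda\sigma_X\ &\Longrightarrow\ r\ge\eta\,\phi(\Lambda\ex)\quad(\Lambda\ex\le\tfrac12),\label{eq:caseA}\\
\sigma_X\le\Lambda\sigma_Z\ &\Longrightarrow\ r\ge\eta\,\phi(\ex)/\Lambda .\label{eq:caseB}
\end{align}
We also show that, if neither hypothesis holds for any finite $\Lambda$, then $r=0$ for all sufficiently small $\eta$, even at $\ex=0$.

Hence, \emph{a key rate proportional to $\eta$ is available at every loss, for small enough error rates, if and only if the support of one of $\sigma_Z,\sigma_X$ contains that of the other.} This is precisely the case in which Eve cannot identify both states unambiguously~\cite{rudolph}.

Counting phase errors would not suffice for this conclusion. Take $\sigma_X=\dyad0$ and $\sigma_Z=\frac13\dyad0+\frac23\dyad1$. With $M_1=\frac34\eta\dyad1$ and $M_0=\eta\id-M_1$, Eve reaches a phase-error rate of $1/2$ at $\ex=0$. Nevertheless, Eq.~\eqref{eq:caseB} gives $r\ge\eta\,\phi(0)/3$.

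An exact condition on supports is hard to certify, so we also give a robust bound in closed form. Suppose that $F(\omega_0,\omega_1)\ge\gamma^2$ and that, in every round,
\begin{equation}\label{eq:hockey}
\Tr(\sigma_Z-\Lambda\sigma_X)_+\le\xi ,
\end{equation}
where $(\cdot)_+$ denotes the positive part. This is a one-sided version of the condition that defines quantum differential privacy~\cite{hirche}. Choose the scalars $\pi_0=1-t$ and $\pi_1=t$, with $0<t\le1/2$, and set
\begin{equation}\label{eq:w}
w_j=\frac{1+\gamma}2\pi_j^{-s}+\frac{1-\gamma}2\pi_{1-j}^{-s},\qquad v=\frac{w_1}{w_0}-1\ge0 .
\end{equation}
For $s$ small enough that $\Lambda vp_Z<p_X$, take $2^{s(1-\fsif)}=w_0$, $f_0=0$ and $2^{sf_1}=1-\Lambda vp_Z/p_X$. The expression in braces in Eq.~\eqref{eq:nu} becomes $vp_Z\Tr[M_1(\sigma_Z-\Lambda\sigma_X)]\le vp_Z\xi$. The key is therefore $\epsilon$-secret if
\begin{equation}\label{eq:explicit}
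\begin{split}
\ell\le{}&\Nsif\Big(1-\frac{\log w_0}s\Big)+\frac{N_1}s\log\!\Big(1-\frac{\Lambda vp_Z}{p_X}\Big)\\
&-\frac{Nvp_Z\xi}{s\ln2}-\frac1s\log\frac1\epsilon-\lEC .
\end{split}
\end{equation}
This choice makes no use of $R$, so here the states $\sigma_\beta$ may be unknown, round dependent and infinite dimensional.

At the expected counts, the first three terms of Eq.~\eqref{eq:explicit} add up to $\Nsif[1+(1-\eph)\log(1-t)+\eph\log t-O(s)]$, where
\begin{equation}\label{eq:eph}
\eph=\frac{1-\gamma}2+\gamma\Big(\Lambda\ex+\frac\xi\eta\Big).
\end{equation}
If $0<\eph\le1/2$, the choices $t=\eph$ and $s=(Np_Z\eta)^{-1/2}$ give $\ell=\Nsif[1-h(\eph)]-\lEC-O(\sqrt{\Nsif})$. The finite-size correction thus scales with the detected rounds, and the loss enters only through $\xi/\eta$.

As an application, let $\sigma_Z$ and $\sigma_X$ be displaced thermal states with the same mean thermal photon number $\bar n>0$ and fidelity $\delta$. This is a natural model of electromagnetic emission from a modulator driver. Let $Q$ be the tail function of the standard normal distribution, and define
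\begin{equation}\label{eq:d}
d_-=2\sqrt{\ln(1/\delta)},\qquad d_+=d_-\sqrt{1+1/(2\bar n)} .
\end{equation}
In Appendix~\ref{app:thermal} we show that Eq.~\eqref{eq:hockey} holds for every $\Lambda>1$, with
\begin{equation}\label{eq:xi}
\xi=Q\big(d_+^{-1}\ln\Lambda-d_+/2\big).
\end{equation}
We also show that, if both error rates equal $\ex\in(0,1/2)$, no post-processing yields a key when
\begin{equation}\label{eq:nokey}
\eta\le Q\big(d_-^{-1}\ln[1/(2\ex)]\big).
\end{equation}

These two bounds fix the order of the tolerable loss. Let $\lEC=f_{\rm EC}\Nsif h(\ex)$. Suppose that the equation $h(\frac{1-\gamma}2+\gamma e_*)=1-f_{\rm EC}h(\ex)$ has a solution $e_*\in(\ex,1/2)$, which means that there is a key in the absence of basis leakage. For any $\Lambda\in(1,e_*/\ex)$, Eq.~\eqref{eq:eph} gives a positive rate whenever $\eta>\xi/(e_*-\Lambda\ex)$. Since $\ln Q(y)\sim-y^2/2$, the infimum $\eta_{\rm c}$ of the usable detection probabilities satisfies
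\begin{equation}\label{eq:threshold}
\frac{\ln^2(e_*/\ex)}{8+4/\bar n}-o(1)\le\varepsilon\ln\frac1{\eta_{\rm c}}\le\frac{\ln^2[1/(2\ex)]}8+o(1)
\end{equation}
as $\varepsilon\to0$. The ratio of the two constants tends to one for large $\bar n$ and small $\ex$.

\paragraph*{Results.}
We illustrate the size of the improvement with asymptotic values obtained by substitution in the formulas above; no simulation is involved. Take $\eta=10^{-6}$ (60~dB), error rates of $1\%$, $f_{\rm EC}=1.16$ and $\gamma=1$. This error rate is about what a dark-count probability of $10^{-8}$ per detector produces at that loss. Table~\ref{tab} follows from Eqs.~\eqref{eq:eph}--\eqref{eq:xi} and $Q(y)\le\frac12\exp(-y^2/2)$. At $\varepsilon=10^{-4}$, one thermal photon suffices to retain $98\%$ of the leakage-free key, 23~dB beyond the point where the fidelity bound vanishes.

\begin{table}[t]
\caption{Asymptotic secret bits per sifted bit at 60~dB for thermal basis leakage, rounded down. The last column gives the loss beyond which the bound of Ref.~\cite{navarrete} yields no key.}
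\label{tab}
\begin{ruledtabular}
\begin{tabular}{cccccc}
$\varepsilon$&$\bar n$&$\Lambda$&$\xi$&Key&Previous cutoff\\
\hline
$0$&any&$1$&$0$&$0.82$&none\\
$10^{-4}$&$\ge1$&$1.2$&$10^{-12}$&$0.81$&37 dB\\
$10^{-2}$&$\ge10$&$4$&$2\times10^{-10}$&$0.66$&17 dB
\end{tabular}
\end{ruledtabular}
\end{table}

Mixedness also helps against outcome leakage. Suppose that a backflash identifies the detector with probability $1-\gamma$, so that $\omega_b=\gamma\dyad{\rm vac}+(1-\gamma)\dyad b$. Then $S$ records whether an emission occurred. The flip $q$ is uniform if it did and zero otherwise, and hence $\phi(y)=\gamma[1-h(y)]$. This is the tagging rate of Ref.~\cite{gllp}, which Eq.~\eqref{eq:rate} shows to be exact. At $\gamma^2=1/2$ and zero error it gives $0.707$ bits per sifted bit, against $0.399$ from the fidelity alone.

\paragraph*{Conclusion.}
We have found the exact asymptotic cost of privacy amplification for BB84 with a leaky receiver, together with a finite-key proof that attains it. The loss limit $\eta=\Theta(\varepsilon)$ is real for pure leakage states, but it becomes exponentially small, or disappears, when the leakage is suitably noisy.

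These gains have a price in characterization. The noise must be trusted, meaning that Eve does not hold its purification, and Eq.~\eqref{eq:hockey} must be certified down to probabilities well below $\eta$. We have not treated decoy states or Trojan-horse probes entangled with Eve's memory. For asymmetric outcome leakage our bounds remain valid through Eq.~\eqref{eq:fid}, but need not be exact.

\appendix

\section{Proof of the finite-key bound}
\label{app:finite}

For positive operators that are classical on $Z$ and $X$, respectively, define
\begin{align}
g(Z|E)_\rho&=\inf_\tau\norm{\tau_E^{-s/2}\rho_{ZE}\,\tau_E^{-s/2}}_{1/(1-s)},\\
\bar g(X|C)_\rho&=\sup_\tau\norm{\tau_C^{s/2}\rho_{XC}\,\tau_C^{s/2}}_{1/(1+s)},
\end{align}
where $\tau$ ranges over positive definite states and $\norm{Y}_p=(\Tr\abs{Y}^p)^{1/p}$. Both functions are homogeneous of degree one in $\rho$. For normalized states, $-s^{-1}\log g$ and $s^{-1}\log\bar g$ are the optimized sandwiched R\'enyi conditional entropies of orders $1/(1-s)$ and $1/(1+s)$. We use three published results, which extend to subnormalized states by homogeneity.

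(i) \emph{Leftover hashing}~\cite{dupuis}. Hashing $Z$ to $\ell$ bits with a pairwise independent family leaves an average trace distance of at most $2^{s\ell}g(Z|E)$ from a uniform key independent of $E$.

(ii) \emph{Uncertainty relation}~\cite{mueller}. Let $n$ qubits be in any joint state with $C$ and $E$, and let $Z$ or $X$ be the result of measuring all of them in the corresponding basis. Then $g(Z|E)\le2^{-sn}\bar g(X|C)$.

(iii) \emph{Data processing}~\cite{frank}. Discarding part of $C$ does not decrease $\bar g(X|C)$.

The next lemma replaces $\bar g$ by a linear function. Its proof uses Schatten-norm interpolation in the manner of Refs.~\cite{beigi,wilde}.

\begin{lemma}\label{lem}
Let $\{\pi_x\}$ be finitely many positive definite operators on a finite-dimensional system $C$, and let $\pi=\sum_x\pi_x$. For every $\rho=\sum_x\dyad x\otimes\rho_x\ge0$,
\begin{equation}
\bar g(X|C)_\rho\le\sum_x\Tr\!\big[\rho_x\,\pi^{s/2}\pi_x^{-s}\pi^{s/2}\big].
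\end{equation}
\end{lemma}

\begin{proof}
Fix $\tau$. Let $\hat\pi=\sum_x\dyad x\otimes\pi_x$ and $G(z)=\tau^{z/2}\pi^{-z/2}\hat\pi^{z/2}$. The function $G$ is analytic and bounded on the strip $0\le\operatorname{Re}z\le1$. It is unitary for $\operatorname{Re}z=0$. For $\operatorname{Re}z=1$, the identity $\Tr_X\hat\pi=\pi$ gives
\[
\norm{G(z)}_2^2=\Tr\!\big[\tau\,\pi^{-z/2}\,\pi\,\pi^{-\bar z/2}\big]=1 .
\]
The three-lines theorem for Schatten norms~\cite{beigi} bounds $\norm{G(s)}_{2/s}$ by a weighted geometric mean of the suprema of the $\infty$-norm on the first line and of the $2$-norm on the second. Hence $\norm{G(s)}_{2/s}\le1$. By H\"older's inequality,
\begin{align*}
\norm{\tau^{s/2}\rho\,\tau^{s/2}}_{\frac1{1+s}}
&=\norm{G(s)\,\hat\pi^{-s/2}\pi^{s/2}\rho^{1/2}}^2_{\frac2{1+s}}\\
&\le\norm{\hat\pi^{-s/2}\pi^{s/2}\rho^{1/2}}_2^2 ,
\end{align*}
which is the claimed bound.
\end{proof}

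Fix a record $c$ with $n=\Nsif$, and postpone the final measurements of the key rounds. Let $\rho^c$ be the subnormalized state of the users' key-round systems, of $C=R^nS^n$, and of Eve's system $E$. Let $\Delta_c$ be the term of Eq.~\eqref{eq:secrecy} for this record. Suppose first that $E$ is finite dimensional.

For any fixed value of the independent public seeds used in reconciliation, Alice's message is a function of her string $Z$. Choosing $\tau$ uniform on the message shows that revealing it multiplies $g$ by at most $2^{s\lEC}$. Restricting to successful verification lowers the state in the operator order, so it cannot increase $g$. By (i), $\Delta_c\le2^{s(\ell+\lEC)}g(Z|E)_{\rho^c}$.

Next apply (ii), with $C$ and Bob's virtual $X$ outcomes as side information. Given those outcomes, Alice's $X$ string is a relabeling of the phase-error string $\mathbf x$. We discard Bob's outcomes using (iii), and apply Lemma~\ref{lem} to the operators $\pi_{x_1}\otimes\dots\otimes\pi_{x_n}$, whose sum is $\pi^{\otimes n}$. This gives
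\begin{equation}\label{eq:oneshot}
\Delta_c\le2^{s(\ell+\lEC-n)}\sum_{\mathbf x}\Tr[\rho^c_{\mathbf x}W_{\mathbf x}],
\end{equation}
where $W_{\mathbf x}=W_{x_1}\otimes\dots\otimes W_{x_n}$ and $\rho^c_{\mathbf x}$ is the subnormalized state of $C$ for $c$ and $\mathbf x$.

If $E$ is infinite dimensional, compress it with finite-rank projectors that increase to the identity. Compression cannot increase the right side of Eq.~\eqref{eq:oneshot}, and the left side converges to $\Delta_c$. The inequality therefore holds in general.

Records with $\ell=0$ have $\Delta_c=0$. Inserting Eq.~\eqref{eq:finite} for the others, we get $\sum_c\Delta_c\le\epsilon\exp(-N\nu)\,\Sigma$, where
\begin{equation}
\Sigma=\sum_{c,\mathbf x}2^{s[(\fsif-1)\Nsif+f_0N_0+f_1N_1]}\Tr[\rho^c_{\mathbf x}W_{\mathbf x}].
\end{equation}

Later rounds never act on the systems $ABRS$ of round $u$. We can thus compute $\Sigma$ with a sequence of maps $\mathcal T_u$ on Eve's memory and Alice's unmeasured qubits. The map $\mathcal T_u$ runs round $u$ of the virtual protocol, weights each outcome, and sums over the outcomes. A test round with parity $j$ receives the weight $2^{sf_j}$. In a key round with phase error $x$, the map applies $2^{s(\fsif-1)}\Tr_{RS}[W_x\,\cdot\,]$. All other outcomes receive weight one.

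Since $W_x\ge0$, each $\mathcal T_u$ is completely positive, and $\Sigma$ is the trace of $\mathcal T_N\circ\dots\circ\mathcal T_1$ applied to the initial state. For any normalized input, Eq.~\eqref{eq:state} shows that the output of $\mathcal T_u$ has trace equal to one plus the expression in braces in Eq.~\eqref{eq:nu}, for some $M$. Each map therefore multiplies the trace of a positive operator by at most $1+\nu$. Hence $\Sigma\le(1+\nu)^N\le\exp(N\nu)$, which proves Eq.~\eqref{eq:secrecy}.

When $\pi_0$ and $\pi_1$ are scalars, $C$ can be omitted throughout. The proof then uses the leakage states only through the bound on the trace in each round. This justifies Eq.~\eqref{eq:explicit} in the stated generality.

\section{Exactness of the asymptotic rate}
\label{app:exact}

\subsection{Achievability}

Let $\mathcal F$ be the feasible set of Eq.~\eqref{eq:rate}. It is compact and convex, and it is nonempty, since it contains the pair $M$ of any channel that produces the given statistics. The objective is $\Psi(\rho(M))$, where
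\begin{equation}
\Psi(\rho)=\sum_x\Tr\rho_x\big[\id+\log\rho_x-\log(\rho_0+\rho_1)\big].
\end{equation}
For $\zeta>0$, let $M^\zeta$ minimize $\Psi$ at the pair $\{\rho_x(M)+\zeta\id\}_x$ over $\mathcal F$, and set $\pi_x=\rho_x(M^\zeta)+\zeta\id$. The gradient of $\Psi$ at this pair is $\Gamma_x=\id+\log\pi_x-\log\pi$. Operator monotonicity of the logarithm gives $\Gamma_x\le\id$.

Write $\mathcal L(M)=\sum_x\Tr[\rho_x(M)\Gamma_x]$. First-order optimality of $M^\zeta$ implies that, for all $M\in\mathcal F$,
\begin{equation}
\begin{split}
\mathcal L(M)\ge\mathcal L(M^\zeta)&=\Psi(\pi_0,\pi_1)-\zeta\sum_x\Tr\Gamma_x\\
&\ge\Psi(\pi_0,\pi_1)-2\zeta\dim(RS).
\end{split}
\end{equation}
Because $\Psi$ is uniformly continuous on bounded sets, the last expression is at least $r-o(1)$ as $\zeta\to0$. Given any $r'<r$, we can thus fix $\zeta$ so that $\min_{\mathcal F}\mathcal L>r'$.

Let $\mathbf n(M)$ be the vector of probabilities of a key round, a correct test round and an erroneous test round. It is linear in $M$, and $\mathcal F$ is the set on which it equals the observed vector $\mathbf n^*$. With $\mathbf f=(\fsif,f_0,f_1)$, the minimax theorem~\cite{sion} on the compact set~\eqref{eq:povm} yields
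\begin{equation}
\begin{gathered}
p_Z\min_{\mathcal F}\mathcal L=\sup_{\mathbf f}\big[\mathbf f\cdot\mathbf n^*-\nu_0(\mathbf f)\big],\\
\nu_0(\mathbf f)=\max_M\big[\mathbf f\cdot\mathbf n(M)-p_Z\mathcal L(M)\big].
\end{gathered}
\end{equation}
Fix $\mathbf f$ with $\mathbf f\cdot\mathbf n^*-\nu_0(\mathbf f)\ge p_Zr'$. Expanding Eq.~\eqref{eq:W} in $s$ gives
\[
2^{s(\fsif-1)}W_x=\id+s\ln2\,(\fsif\id-\Gamma_x)+O(s^2),
\]
so that $\nu/(s\ln2)=\nu_0(\mathbf f)+O(s)$. With $s=N^{-1/2}$ and counts $N\mathbf n^*+o(N)$, Eq.~\eqref{eq:finite} allows $\ell+\lEC=Np_Zr'-o(N)$.

\subsection{Matching attack}

Let $M$ attain the minimum in Eq.~\eqref{eq:rate}. In each round, Eve blocks the signal with Kraus operator $\sqrt{\id-M_0-M_1}$ on $L'$. Otherwise she applies
\begin{equation}
\sum_jZ^j_B\otimes\sqrt{M_j}\otimes\ket j_J
\end{equation}
and forwards the qubit. She keeps $L'$, $J$ and $L$. This reproduces $\eta_Z$, $\eta_X$ and $\ex$.

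By Eq.~\eqref{eq:iso}, the state of a key round is proportional to $\sum_a\ket{a_Za_Z}\big(\ket{\psi_0}+(-1)^a\ket{\psi_1}\big)$, where
\begin{equation}
\ket{\psi_x}=\eta_Z^{-1/2}\sum_j\sqrt{M_j}\ket{\sigma_Z}\ket j_J\otimes\Pi_{x\oplus j}\ket\omega .
\end{equation}
The marginal of $\ket{\psi_x}$ on $RS$ is $\hat\rho_x=\rho_x(M)/\eta_Z$. The marginals of $\ket{\psi_0}$ and $\ket{\psi_1}$ on $E=L'JL$ have orthogonal supports, because $x$ can be read from $J$ and the projectors $\Pi_q$.

Alice's bit $a$ is therefore uniform. Given $a$, the state of $ERS$ is pure, with marginal $\hat\rho_0+\hat\rho_1$ on $RS$. Writing $H(\rho)=-\Tr\rho\log\rho$, we obtain $H(E|a)=H(\hat\rho_0+\hat\rho_1)$. Averaging over $a$ removes the cross terms, so $H(E)=H(\hat\rho_0)+H(\hat\rho_1)$. Hence
\begin{equation}
H(a|E)=1+H(E|a)-H(E)=1-H(x|RS).
\end{equation}
The rounds are independent, and each is a key round with probability $p_Z\eta_Z$. The sifted string thus has conditional entropy $Np_Zr$. No function of it has more, so no key with vanishing secrecy error has mean length above $Np_Zr+o(N)$.

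Finally, Eve can apply a bit flip to the forwarded qubit with any probability, and record that she did. This sets the $Z$-basis error rate and leaves the test statistics unchanged. It multiplies the terms of $\ket{\psi_x}$ by $(-1)^{x\oplus j}$, which is the action of $U$ on her system $L$, so the entropy is unchanged too.

\section{Pure leakage and the loss-tolerance criterion}
\label{app:closed}

For pure leakage, $R$ and $S$ are trivial and $\kappa_1=(1-\gamma)/2$. Write $\Tr[M_1\sigma_Z]=\eta\sin^2\theta'$ and $\ex=\sin^2\theta_{\rm x}$, with both angles in $[0,\pi/2]$. The objective of Eq.~\eqref{eq:rate} is then $\eta[1-h(\frac{1-\gamma}2+\gamma\sin^2\theta')]$. Let $P^Z$ and $P^X$ be the distributions that the three-outcome measurement produces from the two states. Monotonicity of the fidelity requires
\begin{equation}\label{eq:bc}
\sum_i\sqrt{P^Z_iP^X_i}=1-\eta+\eta\cos(\theta'-\theta_{\rm x})\ge\sqrt\delta .
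\end{equation}

This condition is also sufficient. When it holds, we can choose unit vectors $\ket{\chi_\beta}$ such that the two states $\sum_i(P_i^\beta)^{1/2}\ket i\ket{\chi_\beta}$ have overlap $\sqrt\delta$. An isometry maps the leakage states to these, and measuring $i$ gives the required distributions. The objective is smallest at the allowed $\theta'$ closest to $\pi/4$, which proves Eq.~\eqref{eq:pure}. The asymptotic bound of Ref.~\cite{navarrete} corresponds to merging the no-detection and no-error outcomes, which weakens Eq.~\eqref{eq:bc}.

We turn to the criterion. The function $\phi$ is continuous, convex and nonnegative, with $\phi(1/2)=0$. It is therefore nonincreasing on $[0,1/2]$. If $\sigma_Z\le\Lambda\sigma_X$, every feasible $M$ has $\Tr[M_1\sigma_Z]\le\Lambda\eta\ex$. Discarding $R$ cannot lower the entropy of $x$, and Eq.~\eqref{eq:caseA} follows.

If $\sigma_X\le\Lambda\sigma_Z$, there is an operator $0\le Y\le\id$ on $R$ with $\Tr_R[Y\dyad{\sigma_Z}]=\sigma_X/\Lambda$. Replacing $R$ by the result of the measurement $\{Y,\id-Y\}$ cannot lower the entropy of $x$. The outcome $Y$ occurs jointly with $j$ with probability $\Tr[M_j\sigma_X]/\Lambda$, so it contributes $\eta\,\phi(\ex)/\Lambda$ to the objective. The other outcome contributes a nonnegative amount. This proves Eq.~\eqref{eq:caseB}. In both cases the bound on $r/\eta$ is independent of $\eta$, and it exceeds the cost of error correction at small enough error rates.

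In finite dimension, one of these two cases applies whenever one support contains the other. Otherwise, let $K_\beta$ project onto the kernel of $\sigma_\beta$. Both $\Tr[K_X\sigma_Z]$ and $\Tr[K_Z\sigma_X]$ are then positive. With $m_Z=\eta/\Tr[K_X\sigma_Z]$ and $m_X=\eta/\Tr[K_Z\sigma_X]$, define
\begin{equation}
\begin{split}
M_0&=\tfrac12m_ZK_X+(1-\ex)\,m_XK_Z,\\
M_1&=\tfrac12m_ZK_X+\ex\,m_XK_Z .
\end{split}
\end{equation}
This pair is feasible once $\eta$ is small enough that $m_Z+m_X\le1$. Since $K_Z\ket{\sigma_Z}=0$, it gives $\rho_0(M)=\rho_1(M)$, and hence $r=0$.

\section{Thermal leakage}
\label{app:thermal}

Let the two displacement amplitudes differ by $\Delta\alpha$. The fidelity is $\delta=\exp[-\abs{\Delta\alpha}^2/(2\bar n+1)]$~\cite{scutaru}. Each state is a Gaussian mixture of coherent states, with variance $\bar n/2$ in each real component of the amplitude. Only the component along $\Delta\alpha$ depends on $\beta$, and its two means are $\abs{\Delta\alpha}\sqrt{2/\bar n}=d_+$ standard deviations apart.

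The leakage can therefore be prepared from a unit-variance normal variable $y$, with mean $d_+/2$ for $Z$ and $-d_+/2$ for $X$. The two densities satisfy $P^Z(y)/P^X(y)=\exp(d_+y)$. For any $0\le M_1\le\id$,
\begin{equation}
\begin{split}
\Tr[M_1(\sigma_Z-\Lambda\sigma_X)]&\le\int\big(P^Z-\Lambda P^X\big)_+\dd{y}\\
&\le\Pr\nolimits_Z[\,d_+y>\ln\Lambda\,].
\end{split}
\end{equation}
The last probability is the right side of Eq.~\eqref{eq:xi}.

For the attack, Eve measures the quadrature along $\Delta\alpha$, which has variance $(2\bar n+1)/4$ in the same units. After rescaling, she obtains a unit-variance normal variable $y$ with mean $\pm d_-/2$. Let $y_0=d_-^{-1}\ln[1/(2\ex)]$. She measures and resends Alice's signal in the $Z$ basis if $y>y_0$, does so in the $X$ basis if $y<-y_0$, and blocks it otherwise.

In either of Bob's bases, the detection probability is $Q(y_0-d_-/2)+Q(y_0+d_-/2)\ge Q(y_0)$. The ratio of the densities shows that, in the detected rounds, the odds that her basis matches Bob's are at least $\exp(d_-y_0)=1/(2\ex)$. Both error rates are thus equal and at most $\frac12[1+1/(2\ex)]^{-1}\le\ex$.

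Under Eq.~\eqref{eq:nokey}, additional random blocking and recorded Pauli-$Y$ flips bring the detection probability to $\eta$ and both error rates to $\ex$. Given Eve's classical record, Alice's and Bob's data, including their bases, are independent. No public discussion can then produce a secret key~\cite{maurer}.

\section{Extension to receivers without a qubit description}
\label{app:general}

The squashing route of Ref.~\cite{navarrete} excludes emissions that reveal double clicks. Reference~\cite{mizusawa} handles them by estimating the single-photon contribution for a specific receiver. Here we show that Eq.~\eqref{eq:explicit} covers them with neither a squashing map nor a photon-number estimate, provided that all key-basis emissions are close to a common state.

Assume only that Bob's no-detection operator is the same in both bases. His measurement is then a common filter followed by a basis-dependent measurement, and the operators $M_j$ are defined as before from his $X$-basis bit. Let $\{O_k\}$ be his $Z$-basis measurement after the filter, where $k$ is the complete click pattern. Suppose that the corresponding emissions satisfy $F(\omega_k,\omega_*)\ge1-\mu$ for some state $\omega_*$, such as the vacuum.

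By Uhlmann's theorem, and after adding an ancilla to make the overlaps equal, we may give Eve purifications $\sqrt{1-\mu}\ket0+\sqrt\mu\ket{\chi_k}$ with $\braket{0}{\chi_k}=0$. Implement the measurement with the isometry $V=\sum_k\sqrt{O_k}\otimes\ket k$, and prepare the emission coherently, controlled on $k$. Tracing out the emission maps an input $\rho$ to
\begin{equation}
(1-\mu)\,V\rho V^\dagger+\mu\,\mathcal N(\rho)
\end{equation}
for some channel $\mathcal N$.

In the virtual protocol, Bob tests whether his system lies in the range of $V$. If it does, he inverts $V$ and performs his $X$ measurement; otherwise he outputs $0$. In the first term the phase error equals $j$, and in the second its weight is at most $t^{-s}$. The proof in Appendix~\ref{app:finite} places no restriction on Bob's virtual measurement, so Eq.~\eqref{eq:explicit} holds with
\begin{equation}
w_0=(1-\mu)(1-t)^{-s}+\mu\,t^{-s},\qquad w_1=t^{-s}.
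\end{equation}
Equation~\eqref{eq:eph} becomes $\eph=\mu+(1-\mu)(\Lambda\ex+\xi/\eta)$, so the penalty for leaking the click pattern is again independent of the loss.

\end{document}
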